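\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\var}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ppt}{ppt}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Necessary and Sufficient Criterion for Perfectoid Purity]{A Necessary and Sufficient Criterion for Perfectoid Purity and a Formula for Thresholds}
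\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Fedder-type criterion that is necessary and sufficient for the perfectoid purity of an arbitrary quotient of $W(k)[[x_1,\ldots,x_N]]$.
After a base change, it applies to every Noetherian local ring of residue characteristic $p$.
The criterion extends Yoshikawa's splitting-order sequence to all such rings and allows entries larger than $p$.
With this extension, his formula for the perfectoid pure threshold of $p$ holds for every perfectoid pure ring.
For complete intersections we compute the sequence by an explicit product of ideals in characteristic $p$.
We also answer Yoshikawa's question on the converse of his criterion in the negative for every odd $p$, and show that for such $p$ no fixed power of $p$ determines the perfectoid purity of all hypersurfaces.
\end{abstract}

\maketitle

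\section{Introduction}

Perfectoid methods have produced mixed characteristic counterparts of many classes of $F$-singularities.
The counterpart of $F$-purity was introduced in \cite{BMP} and extended to pairs in \cite{CFM}: a Noetherian local ring $R$ of residue characteristic $p$ is \emph{perfectoid pure} if it admits a pure map to a perfectoid ring.
In characteristic $p$, Fedder's criterion \cite{Fed} says that a quotient $S/I$ of an $F$-finite regular local ring $(S,\m)$ is $F$-pure exactly when $(I^{[p]}:I)\not\subseteq\m^{[p]}$. Here $I$ may be any ideal.

The explicit criteria available in mixed characteristic are more restrictive.
A $p$-torsion-free complete intersection is perfectoid pure if its special fiber is $F$-pure \cite{BMP} or quasi-$F$-split \cite{Yos25a}, and the threshold of $p$ on quasi-$F$-split complete intersections is computed in \cite{TY}.
For a hypersurface $A/f$ in an unramified regular local ring, Yoshikawa defined the \emph{splitting-order sequence} $(s_n)$, with values in $\{0,\ldots,p\}$.
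He proved \cite[Theorem~A]{Yos25b} that if $s_n\le p-1$ for all $n$, then $A/f$ is perfectoid pure and
\[
\ppt(A/f,p)=\sum_{n\ge1}\frac{p-1-s_n}{p^n}.
\]
This has been applied to smooth Calabi--Yau and Fano hypersurfaces in \cite{Yos26}, and to diagonal hypersurfaces with $p=2$ in \cite{Yam}.
Yoshikawa asked whether his condition is also necessary \cite[Question~1.1]{Yos25b}.
He showed that it is when $A/f$ is regular or $\ppt(A/f,p)\ge\frac{p-2}{p-1}$, and hence when $p=2$ \cite[Theorem~B]{Yos25b}.

\medskip

In this paper we give a criterion that is both necessary and sufficient and that, like Fedder's, applies to every ideal.
Let $k$ be a perfect field of characteristic $p$, and let
\[
A:=W(k)[[x_1,\ldots,x_N]],\qquad R:=A/(f_1,\ldots,f_r),
\]
where $f_1,\ldots,f_r$ are arbitrary elements of the maximal ideal $\m$.
The case of a general Noetherian local ring reduces to this one (Proposition~\ref{reduction}).
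Following \cite{Yos25b}, we let $\ppt(R,p)$ be the supremum of the numbers $a/p^e\geq 0$ for which some perfectoid $R$-algebra $P$ contains a $p^e$-th root $\varpi$ of $p$ such that $R\to P$, $1\mapsto\varpi^a$, is pure.

Let $\phi$ be the Frobenius lift with $\phi(x_i)=x_i^p$.
For $f\in A$, let $s_\phi(f)=(\delta_0(f),\delta_1(f),\ldots)$ be the Witt vector with ghost components $f,\phi(f),\phi^2(f),\ldots$.
For $q=p^n$ put
\[
A_n:=A[T]/(T^q-p),\qquad \m^{[q]}:=(p,x_1^q,\ldots,x_N^q).
\]
Let $B_n$ be the $A_n$-algebra with generators $y_j,z_{j,0},\ldots,z_{j,n-1}$ for $1\le j\le r$, subject to the equations of Witt vectors of length $n+1$
\[
s_\phi(f_j)=[y_j]+(p-[T])\cdot(z_{j,0},\ldots,z_{j,n-1},0).
\]
This algebra is free of rank $q^r$ over $A_n$, and $y_j^q=\phi^n(f_j)$.
We set
\begin{align*}
\cc_n&:=(y_1^q,\ldots,y_r^q):_{B_n}(y_1,\ldots,y_r),\\
\nu_n&:=\max\{0\le a\le q\mid \cc_n\subseteq T^aB_n+\m^{[q]}B_n\},
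\end{align*}
and we call $\sigma_n:=\nu_n-p\nu_{n-1}$ $(n\ge1)$ the \emph{extended splitting-order sequence}.
It consists of non-negative integers and depends only on $R$.

\begin{theoremA}[Theorems~\ref{main} and~\ref{comparison}]\label{intro:main}
The following conditions are equivalent.
\begin{enumerate}
\item $R$ is perfectoid pure.
\item $\cc_n\not\subseteq\m^{[p^n]}B_n$ for every $n\ge1$.
\item $\sigma_1/p+\cdots+\sigma_n/p^n<1$ for every $n\ge1$.
\end{enumerate}
When they hold, we have
\[
\ppt(R,p)=\sum_{n\ge1}\frac{p-1-\sigma_n}{p^n}.
\]
Moreover, if $R=A/f$ with $p,f$ a regular sequence and $s_1,\ldots,s_{n-1}\le p-1$, then $s_n=\min\{\sigma_n,p\}$.
\end{theoremA}

\noindent
Thus \cite[Theorem~A]{Yos25b} is the case of a hypersurface with all $\sigma_n\le p-1$.
In Theorem~\ref{intro:main} the ring need not be a complete intersection, Cohen--Macaulay, or $p$-torsion-free, and the series may have negative terms.

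For complete intersections the auxiliary variables can be eliminated.
Extend $\phi$ to $A[T]$ by $\phi(T)=T^p$, write $\var A=A/pA$, and put
\[
G_i(f):=\delta_i\bigl(f\cdot(T^i+pT^{i-1}+\cdots+p^i)\bigr)\bmod p\ \in\ \var A[T].
\]
For instance, $G_0(f)=f$ and $G_1(f)=f^p+T^p\delta_1(f)$.

\begin{theoremA}[Theorems~\ref{product} and~\ref{finite-test}]\label{intro:ci}
Assume that $f_1,\ldots,f_r$ is a regular sequence.
\begin{enumerate}
\item The integer $\nu_n$ is the largest $a\le p^n$ such that, in $\var A[T]$,
\[
\prod_{j=1}^r\ \prod_{i=0}^{n-1}\bigl(G_i(f_j),\,T^{(i+1)p^i}\bigr)^{p-1}\subseteq(T^a,x_1^{p^n},\ldots,x_N^{p^n}).
\]
\item If $\sigma_e=0$ and $\nu_e<p^e$ for a single $e\ge1$, then $R$ is perfectoid pure and
\[
1-\frac{\nu_e}{p^e-1}\le\ppt(R,p)\le1-\frac{\nu_e}{p^e}.
\]
\end{enumerate}
\end{theoremA}

\noindent
In particular, a hypersurface is perfectoid pure as soon as $s_e=0$ for one $e\ge1$.
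This was known in the quasi-$F$-split case \cite{Yos25a} and in certain graded cases \cite[Proposition~6.3, Theorem~6.4]{Yos25b}.

We next answer Yoshikawa's question.
For $p=2$, perfectoid purity of $A/f$ depends only on $f$ modulo $p^2$ by \cite[Theorem~B]{Yos25b}. Odd primes behave differently.

\begin{theoremA}[Theorem~\ref{sharp}]\label{intro:converse}
Let $p$ be odd, $c\ge2$ and $\varepsilon>0$.
There are $N$ and $f\in\Z[x_1,\ldots,x_N]$, with $\var A/f$ a normal hypersurface, such that $A/f$ is not perfectoid pure, while $A/(f+p^c)$ is perfectoid pure and
\[
\ppt(A/(f+p^c),p)>\frac{p-2}{p-1}-\varepsilon .
\]
The splitting-order sequence of $f+p^c$ contains the value $p$.
\end{theoremA}

\noindent
Hence the converse of \cite[Theorem~A]{Yos25b} holds only for $p=2$, and the bound $\frac{p-2}{p-1}$ in Yoshikawa's partial converse is optimal.

As an application of Theorem~\ref{intro:main} beyond complete intersections, we determine the threshold of a product.

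\begin{theoremA}[Theorem~\ref{kunneth}]\label{intro:kunneth}
Let $R$ and $R'$ be $p$-torsion-free, perfectoid pure, complete Noetherian local rings with residue field $k$, and put $t:=\ppt(R,p)+\ppt(R',p)-1$.
Then $R\,\widehat\otimes_{W(k)}R'$ is perfectoid pure if $t>0$, and is not perfectoid pure if $t<0$.
Whenever it is perfectoid pure, its threshold is $t$.
\end{theoremA}

Section~\ref{sec:examples} contains the following computations.

\begin{example}[Examples~\ref{ex:node} and~\ref{ex:diagonal}]
Let $p$ be odd.
\begin{enumerate}
\item The ring $W(k)[[x]]/(x^2+p^2)$ is perfectoid pure, although $s_2=p$.
\item Let $m=p^3-1$ and $f=x_0^2+x_1^m+\cdots+x_{m/2}^m$.
This defines a weighted Calabi--Yau cone whose special fiber has an isolated singularity.
Again $s_2=p$. The extended sequence repeats $\frac{p-1}{2},\frac{p^2-1}{2},0$, and the cone is perfectoid pure with threshold $\frac{p+2}{2(p^2+p+1)}$.
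\end{enumerate}
\end{example}

\noindent
Unlike Fedder's criterion, Theorem~\ref{intro:main} has one test for each $n$.
No bound on $n$ works for all hypersurfaces (Theorem~\ref{sharp}).
We do not address the rationality of the threshold.

The proof of Theorem~\ref{intro:main} starts from the construction by Bhatt and Scholze of perfectoid rings as perfections of prismatic envelopes \cite[Section~7]{BS}.
We write the envelope in Witt coordinates, in the spirit of \cite{Dri,BL}.
The main observation is that, modulo $T^q-p$, the first $n+1$ equations for each $f_j$ define a \emph{finite} algebra, and the remaining equations define a faithfully flat extension of it modulo each power of $p$.
Fedder's duality argument then applies to the finite algebra.
The ring $B_n$ may be regarded as a finite-level form of the extension in Andr\'e's flatness lemma \cite[Theorem~7.14]{BS}.
Other explicit descriptions of perfectoidizations are given in \cite{Ish,NC}.

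\section{Preliminaries}
This section fixes our conventions on Witt vectors and purity, and records the facts about perfectoid rings that we use.

\subsection{Notation and conventions}\label{conventions}
\begin{enumerate}
\item We fix a prime $p$ and write $\var S:=S/pS$. When an integer $n\ge0$ is given, $q$ denotes $p^n$.
Perfectoid rings are those of \cite[Definition~3.5]{BMS}, and $\delta$-rings are those of \cite[Definition~2.1]{BS}.

\item We write $W_{n+1}(S)$ for the ring of Witt vectors $(a_0,\ldots,a_n)$, and $w_i(a)=\sum_{j\le i}p^ja_j^{p^{i-j}}$ for the ghost components.
We have $[t]a=(t^{p^i}a_i)_i$. If $pS=0$, then $[t]+pa=(t,a_0^p,a_1^p,\ldots)$.
The $i$-th component of $a\pm b$ is homogeneous of weight $p^i$ when $a_j$ and $b_j$ have weight $p^j$.

\item If $S$ is $p$-torsion-free with a Frobenius lift $\phi$, then $s_\phi\colon S\to W(S)$ is the ring homomorphism with $w_i\circ s_\phi=\phi^i$.
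Its components are denoted by $\delta_i$. We put $\Delta(f):=-\delta_1(f)=(f^p-\phi(f))/p$.

\item We put $\xi:=p-[T]\in W(\Z[T])$ and $d_i:=w_i(\xi)=p-T^{p^i}$.
For $z=(z_0,z_1,\ldots)$ we have
\begin{equation}\label{eq:xi}
(\xi z)_i=d_iz_i+Q_i(z_0,\ldots,z_{i-1}),
\end{equation}
where $Q_i$ has coefficients in $\Z[T]$ and is homogeneous of weight $p^i$.
Moreover $Q_0=0$, and $Q_i\equiv z_{i-1}^p\pmod{(p,T)}$ for $i\ge1$.
These facts follow from (2) and the identity $\xi V^i[z_i]=V^i[d_iz_i]$ in $W_{i+1}$.

\item Let $(R,\m)$ be a Noetherian local ring with $p\in\m$.
An element $b$ of an $R$-module $M$ is called \emph{pure} if the map $R\to M$, $1\mapsto b$, is pure.
For finite $M$ this means that the map splits.
Let $\eta$ generate the socle of the injective hull $E$ of $R/\m$.
Then $b$ is pure if and only if $\eta\otimes b\ne0$ in $E\otimes_RM$ \cite[Lemma~2.1(e)]{HH}.
Since $E=\bigcup_m(0:_E\m^m)$, this holds if and only if $b$ is pure in the $R/\m^m$-module $M/\m^mM$ for all $m$.

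Consequently, purity is preserved by maps of $R$-algebras that are faithfully flat modulo every power of $p$.
An element whose image under a linear map is pure is itself pure.
An element of a direct limit is pure if and only if all its representatives are.

\item A number $\alpha\in\Z[1/p]_{\ge0}$ is \emph{admissible} for $R$ if we can write $\alpha=a/p^e$ and find an element $\varpi$ of a perfectoid $R$-algebra such that $\varpi^{p^e}=p$ and $\varpi^a$ is pure.
Thus $R$ is perfectoid pure if and only if $0$ is admissible, and $\ppt(R,p)$ is the supremum of the admissible numbers.
\end{enumerate}

\subsection{Perfectoid covers}
The two lemmas below follow directly from \cite{BS} and \cite{BMS}.

\begin{lemma}\label{extension}
Let $A\to A'$ be a flat local homomorphism of regular local rings, and let $P$ be a perfectoid $A$-algebra.
There is a $p$-completely faithfully flat map $P\to P'$ of perfectoid rings such that $A\to P'$ extends to $A'$ and every element of $P'$ has a compatible system of $p$-power roots.
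\end{lemma}

\begin{proof}
A homomorphism between regular rings is locally complete intersection, so $L_{A'/A}$ has Tor-amplitude in $[-1,0]$ by \cite[(1.2)]{Avr}.
Hence the $p$-completion of $P\otimes_AA'$ is a quasisyntomic cover of $P$.
By \cite[Proposition~7.11]{BS}, every quasisyntomic cover of $P$ maps to a perfectoid ring that is $p$-completely faithfully flat over $P$.
By \cite[Theorem~7.14]{BS}, that ring has a $p$-completely faithfully flat perfectoid extension in which every monic polynomial has a root.
\end{proof}

\begin{lemma}\label{ghost-kernel}
Let $P$ be perfectoid. Let $T\in P$ satisfy $T^q=p$ and have a compatible system of $p$-power roots.
Then the kernel of $w_n\colon W_{n+1}(P)\to P$ is generated by $\xi$.
\end{lemma}

\begin{proof}
By \cite[Lemmas~3.3, 3.4 and~3.9]{BMS}, there is a surjective homomorphism $\theta_{n+1}\colon W(P^\flat)\to W_{n+1}(P)$ with $\theta_{n+1}([t])=[t^\sharp]$ and $w_n\circ\theta_{n+1}=\theta\circ\phi^n$. Here $\theta$ is Fontaine's map.
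Choose $t$ with $t^\sharp=T$.
The element $p-[t^q]\in\Ker\theta$ is distinguished, so it generates $\Ker\theta$ by \cite[Remark~3.11]{BMS}.
Therefore $\Ker(\theta\circ\phi^n)=(p-[t])$, and $\theta_{n+1}(p-[t])=\xi$.
\end{proof}

We now reduce to complete rings with perfect residue field. See \cite[Theorem~C]{CFM} for a more general base change result.

\begin{proposition}\label{reduction}
Let $(R,\m)$ be a Noetherian local ring with $p\in\m$, and let $k$ be the perfection of $R/\m$.
Write $\widehat R=C[[x_1,\ldots,x_N]]/I$ with $C$ a Cohen ring, choose a map $C\to W(k)$ lifting $R/\m\subseteq k$, and put $R':=W(k)[[x_1,\ldots,x_N]]/(I)$.
Then $R$ and $R'$ have the same admissible numbers.
\end{proposition}

\begin{proof}
The map $R\to R'$ is flat and $\m R'$ is the maximal ideal.
Hence $E\otimes_RR'$ is the injective hull of $k$ over $R'$, and $\eta\otimes1$ generates its socle.
So an element of an $R'$-module is pure over $R$ if and only if it is pure over $R'$.

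It remains to map a given perfectoid $R$-algebra to a perfectoid $R'$-algebra while preserving pure elements.
We first complete $\m$-adically, which gives a perfectoid $\widehat R$-algebra by \cite[Proposition~2.1.11(e)]{CS}.
We then apply Lemma~\ref{extension} to $C[[x]]\to W(k)[[x]]$.
Both steps preserve pure elements by \S\ref{conventions}(5).
\end{proof}

\section{Extended splitting-order sequences}
Here we construct finite algebras $R_n$ that play the role of $R^{1/q}$, and we decide by duality when $R\to R_n$ splits.
Perfectoid rings are not used in this section.

\begin{notation}\label{setting}
Let $(A,\m)$ be a regular local ring with $0\ne p\in\m$ and with a finite Frobenius lift $\phi$.
We call $A$ \emph{standard} if $A=W(k)[[x_1,\ldots,x_N]]$ with $k$ perfect, $\phi$ is the Witt vector Frobenius on $W(k)$, and $\phi(x_i)=x_i^p$.
In general $\phi$ is finite free, $\var A$ is regular by Kunz's theorem, and
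\[
\phi^n(\m)A=\m^{[q]}:=(p,x^q\mid x\in\m).
\]
Extend $\phi$ to $A[T]$ by $\phi(T)=T^p$, so that $s_\phi(p-T)=\xi$.
The ring $A_n:=A[T]/(d_n)$ is regular local. In $A_n$, the element $d_i$ is a unit multiple of $T^{p^i}$ for $i<n$.

Let $I\subseteq\m$ be an ideal and $R:=A/I$.
Choose $f_1,\ldots,f_r\in A[T]$ whose values at $T=p$ generate $I$.
(Allowing $T$ to occur is convenient in Section~\ref{sec:monomials}.)
Let $B_n=B_n(f_1,\ldots,f_r)$ be the quotient of $A_n[y_j,z_{j,i}\mid 1\le j\le r,\ 0\le i<n]$ obtained by equating components in
\begin{equation}\label{eq:B}
s_\phi(f_j)=[y_j]+\xi z_j\quad\text{in }W_{n+1},\qquad z_j:=(z_{j,0},\ldots,z_{j,n-1},0).
\end{equation}
Thus $B_n$ is the tensor product of the $B_n(f_j)$ over $A_n$. Put
\[
R_n:=B_n/(y_1,\ldots,y_r).
\]
A monomial in the $z_{j,i}$ is \emph{reduced} if all its exponents are less than $p$.
\end{notation}

\begin{proposition}\label{structure}
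With notation as in Notation~\ref{setting}, the following hold.
\begin{enumerate}
\item $y_j^q=\phi^n(f_j)$, and $B_n[1/p]=A_n[1/p][y_1,\ldots,y_r]/(y_j^q-\phi^n(f_j))_j$.
\item $B_n/(T)=\var A[z_{j,i}]/(z_{j,i}^p-\delta_{i+1}(f_j))_{j,i}$, and $y_j=f_j$ in this ring.
\item The reduced monomials form a basis of $B_n$ over $A_n$, and $B_n$ is a Gorenstein local ring.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying $w_i$ to \eqref{eq:B} gives $\phi^i(f_j)=y_j^{p^i}+d_iw_i(z_j)$.
For $i=n$ this says $y_j^q=\phi^n(f_j)$.
After inverting $p$, these equations are equivalent to \eqref{eq:B}, and those with $i<n$ merely express $z_j$ in terms of $y_j$.
This proves (1).
Modulo $T$ we have $p=0$, and the right side of \eqref{eq:B} becomes $(y_j,z_{j,0}^p,\ldots,z_{j,n-1}^p)$. This proves (2).

For the first part of (3) we may assume $r=1$.
Write the relation as $s_\phi(f)-\xi z=[y]$.
Its zeroth component eliminates $y$, and the remaining equations are $(s_\phi(f)-\xi z)_i=0$ for $1\le i\le n$.
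Give $z_i$ weight $p^i$ and $A_n$ weight $0$.
The $i$-th equation has weight at most $p^i$, and its part of weight $p^i$ is $(-\xi z)_i$.
Modulo $T$, these leading parts generate the same ideal as the components of $pz$, namely $(z_0^p,\ldots,z_{n-1}^p)$.

The polynomials of a given weight form a finite $A_n$-module.
By Nakayama's lemma, this module is spanned by reduced monomials and multiples of the leading parts.
By induction on the weight, the $q$ reduced monomials span $B_n$.
Since $B_n$ has rank $q$ over the domain $A_n$ by (1), they form a basis.

Finally, for any $r$, the ring $B_n/(T)$ is a local complete intersection by (2).
The element $T$ is a nonzerodivisor in the Jacobson radical of $B_n$, so $B_n$ is local and Gorenstein.
\end{proof}

Since $\phi^n(T)=p$ in $A_n$, we have $\phi^n(I)B_n=(y_1^q,\ldots,y_r^q)$.
Hence $\phi^n$ induces a finite homomorphism $R\to R_n$.
\emph{We always regard $R_n$ as an $R$-algebra through $\phi^n$.}

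\begin{definition}\label{def:sigma}
Put $\cc_n:=(y_1^q,\ldots,y_r^q):_{B_n}(y_1,\ldots,y_r)$ and
\[
\nu_n:=\max\{0\le a\le q\mid\cc_n\subseteq T^aB_n+\m^{[q]}B_n\}.
\]
In particular $\nu_0=0$.
The \emph{extended splitting-order sequence} is $\sigma_n:=\nu_n-p\nu_{n-1}$ for $n\ge1$. Thus $\nu_n/p^n=\sum_{i=1}^n\sigma_i/p^i$.
\end{definition}

The next proof is Fedder's argument \cite{Fed}, with $B_n$ in place of the Frobenius pushforward.

\begin{proposition}\label{fedder}
The image of $b\in B_n$ in $R_n$ is pure if and only if $b\,\cc_n\not\subseteq\m^{[q]}B_n$.
In particular, for $a\ge0$, the element $T^a\in R_n$ is pure if and only if $a+\nu_n<q$.
\end{proposition}

\begin{proof}
Regard $B_n$ as a finite free $A$-algebra through $\phi^n$.
Since $B_n$ is Gorenstein and local, $\Hom_A(B_n,A)$ is a free $B_n$-module on one generator $\tau$.
For an ideal $\mathfrak b\subseteq A$ and $c\in B_n$, freeness over $A$ gives
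\[
\tau(cB_n)\subseteq\mathfrak b\iff c\in\phi^n(\mathfrak b)B_n.
\]
Every $R$-linear map $R_n\to R$ lifts to a map $\tau(c\,\cdot)\colon B_n\to A$.
Conversely, $\tau(c\,\cdot)$ induces a map $R_n\to R$ if and only if $cy_j\in\phi^n(I)B_n$ for all $j$, that is, $c\in\cc_n$.
Thus the image of $b$ is pure if and only if $\tau(b\,\cc_n)\not\subseteq\m$. This is equivalent to $b\,\cc_n\not\subseteq\m^{[q]}B_n$.

The ring $B_n/\m^{[q]}B_n$ is free over $(A/\m^{[q]})[T]/(T^q)$.
So the annihilator of $T^a$ in this ring is $(T^{q-a})$ for $a\le q$, and the last assertion follows.
\end{proof}

\begin{remark}\label{universal}
By \eqref{eq:xi} and $d_n=0$, the product $\xi z\in W_{n+1}(S)$ does not depend on the last component of $z$ when $S$ is an $A_n$-algebra.
Hence there is an $A_n$-algebra map $R_n\to S$ if and only if $s_\phi(I)$ maps into $\xi W_{n+1}(S)$.
In particular, the algebras $R_n$ for two choices of $f_1,\ldots,f_r$ map to each other.
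By Proposition~\ref{fedder}, $\nu_n$ does not depend on this choice.
\end{remark}

\begin{proposition}\label{independence}
If $R$ is complete with perfect residue field $k$, then $\nu_n$ is the same for all presentations $R=A/I$ with $A$ standard.
\end{proposition}

\begin{proof}
Let $R=A/I=A'/I'$ be two such presentations, and mark the objects attached to the second by a prime.
Choose a local $W(k)$-algebra map $\beta\colon A\to A'$ inducing the identity of $R$. The ring
\[
S:=R'_n\otimes_{A'_n}B_n(\beta(x_1),\ldots,\beta(x_N))
\]
is finite free over $R'_n$. It contains elements $y_i$ with $s_\phi(\beta(x_i))\equiv[y_i]$ modulo $\xi W_{n+1}(S)$.

Fix $m$ and put $S_m:=S\otimes_RR/\m^m$.
The $y_i$ are nilpotent in $S_m$, so $x_i\mapsto y_i$ defines a $W(k)[T]$-algebra map $\alpha\colon A_n\to S_m$.
Consider the two homomorphisms $A\to W_{n+1}(S_m)/(\xi)$ induced by $W(\alpha)\circ s_\phi$ and $s_\phi\circ\beta$.
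They agree on $W(k)[x_1,\ldots,x_N]$ and send the $x_i$ to nilpotent elements, so they are equal.
The second one kills $I$. Hence $\alpha$ extends to $R_n\to S_m$ by Remark~\ref{universal}.
Applying $w_n$ gives $\alpha\circ\phi^n=\phi^n\circ\beta$, so this extension is $R$-linear.

If $T^a$ is pure in $R'_n$, then it is pure in $S$. Since $m$ is arbitrary, it is then pure in $R_n$.
Thus $\nu_n\le\nu'_n$, and equality follows by symmetry.
\end{proof}

\section{Perfectoid purity versus finite covers}
In this section we show that the algebras $R_n$ detect perfectoid purity and the threshold of $p$.
We then deduce the formula for products. We keep Notation~\ref{setting}.

Let $D$ be the $\delta$-ring over $A[T]$ with generators $Z_1,\ldots,Z_r$ and relations $(p-T)Z_j=f_j$. Put $D_n:=D/(d_n)$.
Since $\phi(d_n)=d_{n+1}$, we obtain homomorphisms
\[
R\longrightarrow D_0\xrightarrow{\ \phi\ }D_1\xrightarrow{\ \phi\ }D_2\xrightarrow{\ \phi\ }\cdots .
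\]

\begin{lemma}\label{flat}
There is an $A_n$-algebra map $R_n\to D_n$ that is faithfully flat modulo $p^m$ for every $m\geq 1$.
\end{lemma}

\begin{proof}
By Joyal's theorem \cite{Joy} (see also \cite[Remark~2.7]{BS}), the functor $W$ is right adjoint to the forgetful functor from $\delta$-rings to rings.
So a ring map $D\to S$ is the same as a ring map $A[T]\to S$ together with $z_1,\ldots,z_r\in W(S)$ such that $\xi z_j=s_\phi(f_j)$.
By \eqref{eq:xi},
\[
D_n=A_n[z_{j,i}\mid i\ge0]/(g_{j,i}\mid i\ge0),\qquad g_{j,i}:=d_iz_{j,i}+Q_i(z_j)-\delta_i(f_j).
\]
As $d_n=0$, the $g_{j,i}$ with $i\le n$ involve only $z_{j,0},\ldots,z_{j,n-1}$. They are exactly the relations of $R_n$.
Therefore, with $S:=R_n/(p^m)$,
\[
D_n/(p^m)=S[z_{j,i}\mid i\ge n]/(g_{j,i+1}\mid i\ge n),
\]
and $g_{j,i+1}\equiv z_{j,i}^p-\delta_{i+1}(f_j)\pmod T$.

Consider the products $z^ag^b$, where $z^a$ is a reduced monomial in the $z_{j,i}$ and $g^b$ is any monomial in the $g_{j,i+1}$, with $i\ge n$.
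Modulo $T$, they form a basis of the polynomial ring over $S/(T)$.
Since $T$ is nilpotent in $S$ and the polynomial ring is free, they form a basis over $S$.
The products with $b\ne0$ span the ideal of relations.
Hence $D_n/(p^m)$ is free over $S$ on the reduced monomials.
\end{proof}

\begin{lemma}\label{limit}
There is a map from $\varinjlim_nD_n$ to a perfectoid ring $P_\infty$ that is an isomorphism modulo $p^m$ for every $m\geq 1$.
\end{lemma}

\begin{proof}
This is the perfection construction of \cite{BS}.
Let $D_\infty:=\varinjlim_\phi D$, and let $T\in D_\infty$ come from the initial term. Then $\varinjlim_nD_n=D_\infty/(p-T)$.
The $\delta$-ring $D_\infty$ is perfect. So $L:=\var{D_\infty}$ is perfect, and the $p$-completion of $D_\infty$ is $W(L)$ \cite[Lemma~2.28, Corollary~2.31]{BS}.
The element $T$ has compatible $p$-power roots, so it maps to $[T]$.

The $T$-adic completion $\widehat L$ is perfect, and $p-[T]$ is a distinguished nonzerodivisor in $W(\widehat L)$ \cite[Lemmas~2.33 and~2.34]{BS}.
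Thus $(W(\widehat L),(p-[T]))$ is a perfect prism, and $P_\infty:=W(\widehat L)/(p-[T])$ is perfectoid \cite[Theorem~3.10]{BS}.

Modulo $p^m$, the map in question is
\[
W_m(L)/(p-[T])\longrightarrow W_m(\widehat L)/(p-[T]).
\]
On both sides $[T]^m=0$, so every Witt vector whose components are divisible by $T^{mp^m}$ vanishes.
Since $L$ and $\widehat L$ agree modulo $T^{mp^m}$, the map is an isomorphism.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:main}]\label{main}
We have $\sigma_n\ge0$ for all $n\ge1$.
A number $\alpha\in\Z[1/p]_{\ge0}$ is admissible for $R$ if and only if
\begin{equation}\label{eq:admissible}
\alpha+\nu_n/p^n<1\qquad\text{for all }n.
\end{equation}
In particular, the following are equivalent.
\begin{enumerate}
\item $R$ is perfectoid pure.
\item The finite map $R\to R_n$ splits for all $n$.
\item $\cc_n\not\subseteq\m^{[p^n]}B_n$ for all $n$.
\item $\sum_{i=1}^n\sigma_i/p^i<1$ for all $n$.
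\end{enumerate}
In this case $\ppt(R,p)=1-\lim_n\nu_n/p^n=\sum_{n\ge1}(p-1-\sigma_n)/p^n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{fedder} and Lemma~\ref{flat}, $T^a\in D_n$ is pure if and only if $a+\nu_n<p^n$.
For $a=p^n-\nu_n$ it is not pure, so its image $T^{pa}\in D_{n+1}$ is not pure.
This gives $\nu_{n+1}\ge p\nu_n$.
Thus $\sigma_n\ge0$, and it suffices to check \eqref{eq:admissible} for large $n$.

Suppose that $\alpha=a/p^e$ satisfies \eqref{eq:admissible}.
Let $\varpi\in P_\infty$ be the image of $T\in D_e$, so that $\varpi^{p^e}=p$.
For every $n\ge e$, the image $T^{\alpha p^n}\in D_n$ of $T^a\in D_e$ is pure.
Hence $T^a$ is pure in $\varinjlim_nD_n$, and $\varpi^a$ is pure by Lemma~\ref{limit}.
So $\alpha$ is admissible.

Conversely, let $P$ be a perfectoid $R$-algebra, and let $\varpi\in P$ be such that $\varpi^{p^e}=p$ and $\varpi^a$ is pure.
Fix $n\ge e$. The regular local ring $A[U]/(U^{p^e}-p)$ maps to $P$ by $U\mapsto\varpi$.
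It also maps to $A_n$, by $\phi^n$ on $A$ and $U\mapsto T^{p^{n-e}}$.
The latter is a finite local map between regular local rings of the same dimension, so it is flat.

Lemma~\ref{extension} gives a $p$-completely faithfully flat map $P\to P'$ and a compatible map $A_n\to P'$.
Then $w_n(s_\phi(I))=\phi^n(I)$ maps to zero in $P'$.
By Lemma~\ref{ghost-kernel}, $s_\phi(I)$ maps into $\xi W_{n+1}(P')$.
Remark~\ref{universal} now gives an $R$-algebra map $R_n\to P'$ sending $T^{ap^{n-e}}$ to the pure element $\varpi^a$.
Therefore $T^{ap^{n-e}}$ is pure in $R_n$, and $a/p^e+\nu_n/p^n<1$ by Proposition~\ref{fedder}.

The case $\alpha=0$ and Proposition~\ref{fedder} give the equivalence of (1)--(4).
Taking the supremum over $\alpha$ gives the formula for the threshold.
\end{proof}

\begin{remark}
Other elements can be treated in the same way.
Let $A$ be standard and let $g\in R$ be the image of $x_1$. Every element of the maximal ideal has this form for a suitable presentation.
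In the proof above, replace the test elements $T^a$ by $x_1^a$ and the equation $U^{p^e}-p$ by $U^{p^e}-x_1$.
It then shows that some perfectoid $R$-algebra contains a $p^e$-th root of $g$ whose $a$-th power is pure if and only if
\[
x_1^{ap^{n-e}}\cc_n\not\subseteq\m^{[p^n]}B_n\qquad\text{for all }n\ge e.
\]
\end{remark}

\begin{theorem}[Theorem~\ref{intro:kunneth}]\label{kunneth}
Let $R$ and $R'$ be $p$-torsion-free complete Noetherian local rings with the same perfect residue field $k$, and put $R'':=R\,\widehat\otimes_{W(k)}R'$. Then
\[
\nu_n(R'')=\min\{p^n,\ \nu_n(R)+\nu_n(R')\}.
\]
In particular, Theorem~\ref{intro:kunneth} holds.
\end{theorem}

\begin{proof}
Choose standard presentations of $R$ and $R'$, and present $R''$ by the union of their variables and equations.
Let $\mathcal O:=W(k)[T]/(T^q-p)$. Then $B''_n=B_n\widehat\otimes_{\mathcal O}B'_n$.
Put $C:=B_n/(y_1^q,\ldots,y_r^q)$, and let $K\subseteq C$ be the annihilator of $(y_1,\ldots,y_r)$, which is the image of $\cc_n$.
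Define $C',K'$ and $C'',K''$ likewise, so that $C''=C\widehat\otimes_{\mathcal O}C'$.

The ring $C$ is finite free over $R$, and $C/K$ embeds in $C^r$. So both are flat over the discrete valuation ring $\mathcal O$.
The same holds for $C'$ and $C'/K'$.
By the local criterion for flatness, $C''$ is flat over $C$ and over $C'$, and $C''/K'C''$ is flat over $C$.
The first two facts give $K''=KC''\cap K'C''$, and the third shows that this intersection is $KK'C''$.

Finally, $B''_n/\m''^{[q]}B''_n$ is the tensor product of the free $k[T]/(T^q)$-modules $B_n/\m^{[q]}B_n$ and $B'_n/\m'^{[q]}B'_n$.
The $T$-adic order of $b\otimes b'$ is the sum of the orders of $b$ and $b'$, truncated at $q$.
This proves the formula, and Theorem~\ref{intro:kunneth} follows from Theorem~\ref{main}.
\end{proof}

\section{A computational method for complete intersections}
For a complete intersection, $\nu_n$ is determined by a single element of $B_n$.
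We compute the ideal generated by its coordinates and prove Theorem~\ref{intro:ci}. We then compare $(\sigma_n)$ with Yoshikawa's sequence.

\begin{notation}\label{ci}
In Notation~\ref{setting}, assume that the values of $f_1,\ldots,f_r$ at $T=p$ form a regular sequence.
By flatness, $y_1^q,\ldots,y_r^q$ is a regular sequence in $B_n$, and hence so is $y_1,\ldots,y_r$.
With $Y:=y_1\cdots y_r$ we get $\cc_n=(Y^{q-1},y_1^q,\ldots,y_r^q)$. Therefore
\begin{equation}\label{eq:ci}
\nu_n=\max\{0\le a\le q\mid Y^{q-1}\in T^aB_n+\m^{[q]}B_n\}.
\end{equation}
For $f\in A[T]$, define $G_i(f)\in\var A[T]$ as in the introduction, and put
\[
J_n(f):=\prod_{i=0}^{n-1}\bigl(G_i(f),T^{(i+1)p^i}\bigr)^{p-1}\subseteq\var A[T].
\]
For an integer $m\ge0$ with base $p$ digits $m_i$ and a Witt vector $z$, put
\[
z^{(m)}:=\prod_iz_i^{m_i},\qquad
\kappa(m):=\sum_i(i+1)m_ip^i=\sum_{j\ge0}p^j\lfloor m/p^j\rfloor .
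\]
Finally, let $\gamma_i:=\sum_{j=0}^ip^j[T]^{i-j}$. In $W_{i+1}(\F_p[T])$ we have
\begin{equation}\label{eq:gamma}
([T]-p)\gamma_i=[T]^{i+1},\qquad(\gamma_i)_i\equiv1\pmod T.
\end{equation}
By definition, $G_i(f)$ is the $i$-th component of $s_\phi(f)\gamma_i$ modulo $p$.
\end{notation}

\begin{lemma}\label{content}
Let $B:=B_n(-f)$.
The coordinates of $y^{q-1}$ in an $A_n$-basis of $B$ generate the ideal $J_n(f)\var{A_n}$ in $\var{A_n}=\var A[T]/(T^q)$.
\end{lemma}

\begin{proof}
We first express the $z_i$ as polynomials in $y$.
By \eqref{eq:xi}, there is a unique Witt vector $Z$ of length $n$ over $A[T,X][1/(d_0\cdots d_{n-1})]$ with $\xi Z=-s_\phi(f)-[X]$. It satisfies
\[
d_iZ_i=(-s_\phi(f)-[X])_i-Q_i(Z_0,\ldots,Z_{i-1}).
\]
Put $\Pi_i:=d_0^{p^i}d_1^{p^{i-1}}\cdots d_i$.
If $\sum_{j<i}b_jp^j=p^i$, then $\prod_{j<i}\Pi_j^{b_j}$ divides $\Pi_i/d_i$.
By induction, $H_i:=\Pi_iZ_i$ therefore lies in $A[T,X]$ and has degree at most $p^i$ in $X$.

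Modulo $p$ we have $\Pi_i=\pm T^{(i+1)p^i}$.
So \eqref{eq:gamma} shows that $\pm H_i$ reduces to the $i$-th component of $(s_\phi(f)+[X])\gamma_i$.
The constant term of this component is $G_i(f)$, and its coefficient of $X^{p^i}$ is $(\gamma_i)_i$.
Thus, over $A_n$, the polynomial $H_i$ has degree $p^i$ and unit leading coefficient, and $H_i(0)\equiv\pm G_i(f)\pmod p$.

In $B[1/p]$ we have $z_i=H_i(y)/\Pi_i$, and $\Pi_i$ is a unit of $A_n$ times $T^{(i+1)p^i}$.
Hence, for $m<q$, the basis element $z^{(m)}$ is a polynomial in $y$ of degree $m$, whose leading coefficient is a unit of $A_n$ times $T^{-\kappa(m)}$.

Let $\tau\colon B\to A_n$ take the coordinate of $z^{(q-1)}$.
It generates the $B$-module $\Hom_{A_n}(B,A_n)$, since it does so modulo $T$ by Proposition~\ref{structure}(2).
Write $b\in B$ as $\sum_{m<q}b_my^m$ with $b_m\in A_n[1/p]$.
By the preceding paragraph, $\tau(b)=uT^{\kappa(q-1)}b_{q-1}$ for a fixed $u\in A_n^\times$.
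Since $y^q\in A_n$, it follows that
\[
\tau(y^{q-1}b)=uT^{\kappa(q-1)}b_0 .
\]
The coordinates of $y^{q-1}$ generate the ideal $\tau(y^{q-1}B)$.
Letting $b$ run through the $z^{(m)}$, we see that this ideal is generated by the elements
\[
\prod_{i<n}H_i(0)^{m_i}\,T^{(i+1)p^i(p-1-m_i)}\qquad(0\le m_i\le p-1).
\]
Up to sign, these reduce to the generators of $J_n(f)$.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:ci}(1)]\label{product}
With notation as in Notation~\ref{ci}, $\nu_n$ is the largest $a\le q$ such that
\[
J_n(f_1)\cdots J_n(f_r)\subseteq(T^a)+\m^{[q]}\var A[T].
\]
\end{theorem}

\begin{proof}
By Remark~\ref{universal}, we may compute $\nu_n$ with $-f_1,\ldots,-f_r$.
In the tensor product of the $B_n(-f_j)$, the coordinates of $Y^{q-1}$ are the products of the coordinates of the $y_j^{q-1}$.
Now apply \eqref{eq:ci} and Lemma~\ref{content}.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:ci}(2)]\label{finite-test}
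With notation as in Notation~\ref{ci}, assume that $\sigma_e=0$ and $\nu_e<p^e$ for some $e\ge1$.
Then $R$ is perfectoid pure and
\[
1-\frac{\nu_e}{p^e-1}\le\ppt(R,p)\le1-\frac{\nu_e}{p^e}.
\]
\end{theorem}

\begin{proof}
For $i\le n$, truncating \eqref{eq:B} gives a map $\var{B_i}\to\var{B_n}/(T^{p^i})$ that preserves the generators.
It sends a basis over $\var A[T]/(T^{p^i})$ to part of a basis.
So, for $a\le p^i$,
\begin{equation}\label{eq:levels}
Y^{p^i-1}\in T^a\var{B_n}+\m^{[p^i]}\var{B_n}\iff a\le\nu_i.
\end{equation}

We claim that $\nu_{e+m}\le p^m\nu_e+\nu_m$ whenever $\nu_m<p^m$.
We work in $\var{B_n}$ with $n=e+m$.
By \eqref{eq:levels}, $Y^{p^{e-1}-1}\equiv T^{\nu_{e-1}}b\pmod{\m^{[p^{e-1}]}}$ for some $b$.
Since $\nu_e=p\nu_{e-1}$, we obtain
\[
Y^{p^e-1}\equiv T^{\nu_e}b^pY^{p-1}\pmod{\m^{[p^e]}}.
\]
By Proposition~\ref{structure}(2), $b^pY^{p-1}$ is congruent modulo $T$ to some $h\in\var A$.
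As $\nu_e<p^e$, \eqref{eq:levels} shows that $h\notin\m^{[p^e]}$.
Raising to the $p^m$-th power and multiplying by $Y^{p^m-1}$ gives
\[
Y^{p^n-1}\equiv T^{p^m\nu_e}h^{p^m}Y^{p^m-1}\pmod{(T^{p^m(\nu_e+1)})+\m^{[p^n]}}.
\]

The ring $\var{B_n}$ has an $\var A$-basis consisting of the $T^az^v$ with $a<p^n$ and $z^v$ reduced.
By \eqref{eq:levels}, $Y^{p^m-1}$ has a coordinate $c\notin\m^{[p^m]}$ at some $T^{\nu_m}z^v$.
Flatness of the Frobenius of $\var A$ gives
\[
(\m^{[p^n]}:h^{p^m})=(\m^{[p^e]}:h)^{[p^m]}\subseteq\m^{[p^m]},
\]
so $h^{p^m}c\notin\m^{[p^n]}$.
Hence the coordinate of $Y^{p^n-1}$ at $T^{p^m\nu_e+\nu_m}z^v$ is not in $\m^{[p^n]}$. This proves the claim.

By induction on $l$, the claim gives $\nu_{le}\le\nu_e(p^{le}-1)/(p^e-1)<p^{le}$.
Since $\nu_n/p^n$ is non-decreasing, the assertions follow from Theorem~\ref{main}.
\end{proof}

Now let $f\in\m$ be such that $p,f$ is a regular sequence.
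By \cite[Corollary~5.3]{Yos25b}, its splitting-order sequence is given by the following recursion.
Start with $s_0=0$ and $h_0=1$. As long as $s_{n-1}\le p-1$, we have
\begin{equation}\label{eq:sos}
s_n=\max\{0\le s\le p\mid f^{p-s}\Delta(f)^{s_{n-1}}h_{n-1}^p\in\m^{[p^n]}\}.
\end{equation}
If $s_n\le p-1$, put $h_n:=f^{p-1-s_n}\Delta(f)^{s_{n-1}}h_{n-1}^p$. Then $h_n\notin\m^{[p^n]}$ and $fh_n\in\m^{[p^n]}$.
If $s_n=p$, all later terms are $p$.
In particular, $(s_n)$ depends only on $f$ modulo $p^2$.

\begin{theorem}\label{comparison}
Let $R=A/f$ as above, and let $n\ge1$.
If $s_1,\ldots,s_{n-1}\le p-1$, then $s_n=\min\{\sigma_n,p\}$.
\end{theorem}

\begin{proof}
We work in $\var{B_n}$. The first two components of \eqref{eq:B} give
\[
y=f+Tz_0,\qquad z_0^p\equiv-\Delta(f)\pmod{(y,T^p)}.
\]
Put $m_e:=\sum_{i=1}^es_ip^{e-i}$. We claim that, for $0\le e\le n$ with $s_e\le p-1$,
\begin{equation}\label{eq:leading}
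y^{p^e-1}\equiv\pm T^{m_e}z_0^{s_e}h_e\pmod{(T^{m_e+1})+\m^{[p^e]}}.
\end{equation}
This is clear for $e=0$. Assume it for some $e<n$, raise it to the $p$-th power, and multiply by $y^{p-1}$.
Since
\[
y^ph_e^p=(fh_e)^p+T^pz_0^ph_e^p\in(T^p)+\m^{[p^{e+1}]},
\]
we may replace $z_0^p$ by $-\Delta(f)$ in the result. Expanding $y^{p-1}$, we obtain
\begin{equation}\label{eq:step}
y^{p^{e+1}-1}\equiv\pm T^{pm_e}\sum_{l=0}^{p-1}(-Tz_0)^lf^{p-1-l}\Delta(f)^{s_e}h_e^p
\end{equation}
modulo $(T^{pm_e+p})+\m^{[p^{e+1}]}$.
By \eqref{eq:sos}, the terms with $l<s_{e+1}$ vanish. This proves \eqref{eq:leading} for $e+1$ when $s_{e+1}\le p-1$.

If $s_n\le p-1$, then $m_n<q$, the monomial $z_0^{s_n}$ is reduced, and $h_n\notin\m^{[q]}$.
So \eqref{eq:leading} gives $\nu_n=m_n$.
If $s_n=p$, then \eqref{eq:step} gives $\nu_n\ge pm_{n-1}+p$.
The first case, applied at level $n-1$, gives $\nu_{n-1}=m_{n-1}$. The theorem follows.
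\end{proof}

\section{Extended sequences for sums of monomials}\label{sec:monomials}
We now evaluate $\nu_n$ for a sum of monomials with affinely independent exponents. This is the tool for our examples.
The answer counts carries in base $p$, as do the results on diagonal hypersurfaces in \cite{Her,Yam}.

The proof of the next lemma uses the identification of the kernel of the Witt vector Frobenius with the divided power hull of the additive group \cite{Dri}. We include the short calculation that we need.

\begin{lemma}\label{multinomial}
Let $Z:=([X_1]+\cdots+[X_t])/([T]-p)$ in $W(\F_p[T^{\pm1},X_1,\ldots,X_t])$.
For every $m\ge0$,
\[
Z^{(m)}=\sum_{b_1+\cdots+b_t=m}v_b\prod_{l=1}^t\frac{X_l^{b_l}}{T^{\kappa(b_l)}},
\]
where $v_b\in\F_p[T]$ and $v_b(0)\ne0$ for every $b$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $\F_p[T]$-span of the elements $X^{[b]}:=\prod_lX_l^{b_l}T^{-\kappa(b_l)}$.
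We have $\kappa(a+a')\ge\kappa(a)+\kappa(a')$, with equality exactly when $a$ and $a'$ add without carrying. So $\Gamma$ is a ring.
Put $Z_l:=[X_l]/([T]-p)$, with components $Z_{l,i}$.
By \eqref{eq:gamma}, $Z_{l,i}=(\gamma_i)_iX_l^{p^i}T^{-\kappa(p^i)}$.
Hence $Z=\sum_lZ_l$ lies in $W(\Gamma)$, and
\[
\Gamma/T\Gamma=\F_p[Z_{l,i}]/(Z_{l,i}^p),\qquad X^{[b]}\equiv\prod_lZ_l^{(b_l)}\pmod{T\Gamma}.
\]
Since $Z^{(m)}$ is homogeneous of degree $m$ in the $X_l$, it has the stated form with $v_b\in\F_p[T]$.

To find $v_b(0)$, let $\zeta(u)\in W(\Q[u])$ have ghost components $(u,0,0,\ldots)$.
Then $\zeta(u+u')=\zeta(u)+\zeta(u')$. Its components are $c_iu^{p^i}$, where $c_0=1$ and $p^ic_i=-\sum_{j<i}p^jc_j^{p^{i-j}}$ for $i\geq1$.
By induction, $c_i$ has $p$-adic valuation $-(p^i-1)/(p-1)$, because the term $j=i-1$ has strictly smaller valuation than the others.
Thus $\zeta(u)_i$ is a unit of $\Z_{(p)}$ times $u^{p^i}/(p^i)!$.

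It follows that $Z_{l,i}\mapsto\zeta(u_l)_i$ identifies $\Gamma/T\Gamma$ with the divided power polynomial algebra $\F_p\langle u_1,\ldots,u_t\rangle$.
Under this identification, $Z$ becomes $\zeta(u_1+\cdots+u_t)$.
Up to nonzero scalars, $X^{[b]}$ becomes $\prod_lu_l^{b_l}/b_l!$, and $Z^{(m)}$ becomes
\[
\frac{(u_1+\cdots+u_t)^m}{m!}=\sum_{b_1+\cdots+b_t=m}\ \prod_l\frac{u_l^{b_l}}{b_l!}.
\]
Hence every $v_b(0)$ is nonzero.
\end{proof}

\begin{theorem}\label{monomial}
Let $A$ be standard and $R=A/f$, where $f=\sum_{l=1}^tp^{c_l}x^{M_l}\in\m$ and $M_1,\ldots,M_t\in\Z_{\ge0}^N$ are affinely independent.
Let $\mathcal B_n$ be the set of $b\in\Z_{\ge0}^t$ such that $\sum_lb_l$ and all coordinates of $\sum_lb_lM_l$ are less than $q$.
For $b\in\mathcal B_n$ and $1\le j\le n$, put
\[
\rho_j(b):=p^j-1-\sum_l\lfloor b_l/p^{n-j}\rfloor .
\]
Then
\[
\frac{\nu_n}{q}=\min\Bigl\{1,\ \min_{b\in\mathcal B_n}\Bigl(\sum_{j=1}^n\frac{\rho_j(b)}{p^j}+\sum_l\frac{c_lb_l}{q}\Bigr)\Bigr\}.
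\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{product} to $\tilde f:=\sum_lT^{c_l}x^{M_l}$, for which $s_\phi(\tilde f)=\sum_l[T^{c_l}x^{M_l}]$.
By \eqref{eq:gamma}, the ideal $J_n(\tilde f)$ is generated by the elements $T^{\kappa(q-1)}Z^{(m)}$ with $m<q$, where $Z=s_\phi(\tilde f)/([T]-p)$.

Substitute $X_l=T^{c_l}x^{M_l}$ in Lemma~\ref{multinomial}.
For fixed $m$, distinct $b$ give distinct monomials in $x$, by affine independence. So no cancellation occurs.
The monomials outside $\m^{[q]}$ correspond to $b\in\mathcal B_n$. The coefficient of such a monomial has $T$-adic order
\[
\kappa(q-1)-\sum_l\kappa(b_l)+\sum_lc_lb_l=\sum_{j=1}^np^{n-j}\rho_j(b)+\sum_lc_lb_l .\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}
We finish with perfectoid pure hypersurfaces whose splitting-order sequence reaches $p$, and with the proof of Theorem~\ref{intro:converse}.
Throughout, $A$ is the standard ring in the variables that occur.

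\begin{example}\label{ex:node}
Let $p$ be odd and $f=x^2+p^2$.
For $b=(\frac{q-1}2,\frac{q-1}2)\in\mathcal B_n$, all $\rho_j(b)$ vanish. So $\nu_n\le q-1$ for all $n$, and $A/f$ is perfectoid pure.
On the other hand, $s_1=(p-1)/2\ge1$ and $\Delta(f)\equiv0\pmod p$. Hence $s_2=p$ by \eqref{eq:sos}.
\end{example}

\begin{example}\label{ex:diagonal}
Let $f=\sum_lx_l^{a_l}$ with $\sum_l1/a_l\le1$.
The inner minimum in Theorem~\ref{monomial} is attained at $b_l=\lfloor(q-1)/a_l\rfloor$. For this $b$, the number $\rho_j(b)$ equals
\[
\rho_j:=p^j-1-\sum_l\lfloor(p^j-1)/a_l\rfloor .
\]
So $A/f$ is perfectoid pure if and only if $\sum_{j\le n}\rho_j/p^j<1$ for all $n$, and in that case $\sigma_j=\rho_j$.
\begin{enumerate}
\item For $f=x_1^N+\cdots+x_N^N$, the number $\rho_j$ is the remainder of $p^j-1$ modulo $N$.
For $p>N$ this recovers \cite[Theorem~7.3]{Yos25b}.

\item Let $p$ be odd, $m=p^3-1$ and $f=x_0^2+x_1^m+\cdots+x_{m/2}^m$.
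Then $2\rho_j$ is the remainder of $p^j-1$ modulo $m$. So $(\rho_j)$ repeats $\frac{p-1}2,\frac{p^2-1}2,0$, and
\[
\sum_{j\ge1}\frac{\rho_j}{p^j}=\frac{2p^2+p}{2(p^2+p+1)}<1 .
\]
Hence $A/f$ is perfectoid pure with $\ppt(A/f,p)=\frac{p+2}{2(p^2+p+1)}$.
Since $\sigma_2>p$, we have $s_2=p$ by Theorem~\ref{comparison}.

\item Let $p\equiv2\pmod3$ and $R=A/(x_1^3+x_2^3+x_3^3)$. Its extended sequence is $1,0,1,0,\ldots$.
By Theorem~\ref{kunneth}, the completed tensor product of $m$ copies of $R$ is perfectoid pure if and only if $m\le p-1$.
Its threshold is then $1-mp/(p^2-1)$.
\end{enumerate}
\end{example}

\begin{theorem}[Theorem~\ref{intro:converse}]\label{sharp}
Let $e\ge2$, and put
\begin{align*}
h&:=(x_2\cdots x_e)^{p(p-1)}\Bigl(x_2+\frac{x_3}{x_2^p}+\cdots+\frac{x_e}{x_{e-1}^p}\Bigr),\\
f&:=u_1^{p-1}+\cdots+u_{p-2}^{p-1}+v^p+h .
\end{align*}
\begin{enumerate}
\item For every $p$, the ring $A/f$ is not perfectoid pure, although $\nu_n<p^n$ for all $n\le e$.
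\item Let $p$ be odd, $c\ge2$ and $p^e>4c$. Then $\var A/f$ is normal, and $A/(f+p^c)$ is perfectoid pure with
\[
\ppt(A/(f+p^c),p)\ge\frac{p-2}{p-1}-\frac{2c}{p^e}.
\]
The splitting-order sequence of $f+p^c$ contains the value $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\omega_i:=(p^{i-1}-1)/(p-1)$ and $\Omega:=\sum_{i=2}^e\omega_i$.
Since $\omega_2=1$ and $\omega_i-p\omega_{i-1}=1$, the polynomial $h$ is homogeneous of degree $\lambda:=p(p-1)\Omega+1$ when $x_i$ has degree $\omega_i$.

The exponent vectors of $h$ are linearly independent.
Indeed, by homogeneity the coefficients of a linear relation sum to zero.
So they also give a relation among the exponents of $x_2,x_3/x_2^p,\ldots,x_e/x_{e-1}^p$, and these form a unitriangular matrix.
Thus the exponents of $f$ are linearly independent, and Theorem~\ref{monomial} applies to both $f$ and $f+p^c$.

Define a vector $\beta$, indexed by the monomials of $f$, as follows.
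Its entry is $(p^e-1)/(p-1)$ at each $u_l^{p-1}$, and $p^{e-1}-1$ at $v^p$.
Its entries at the monomials of $h$ are $p^{e-2},\ldots,p,1$, in the displayed order.
In the corresponding product of monomials, each $u_l$ has exponent $p^e-1$, each of $v,x_2,\ldots,x_{e-1}$ has exponent $p^e-p$, and $x_e$ has exponent $p^e-p+1$.
All of these are less than $p^e$. For $1\le j\le e$ we have
\begin{equation}\label{eq:beta}
\sum_l\Bigl\lfloor\frac{\beta_l}{p^{e-j}}\Bigr\rfloor
=(p-2)\frac{p^j-1}{p-1}+(p^{j-1}-1)+\frac{p^{j-1}-1}{p-1}=p^j-2 .
\end{equation}

We prove (1). By \eqref{eq:beta}, $\beta\in\mathcal B_e$ and $\rho_j(\beta)=1$ for all $j\leq e$.
So $\nu_e<p^e$, and hence $\nu_n<p^n$ for $n\le e$.

Now give $u_l$, $v$ and $x_i$ the weights $1/(p-1)$, $1/p$ and $\omega_i/\lambda$.
Every monomial of $f$ has weight $1$, and the weights of the variables sum to
\[
\omega:=\frac{p-2}{p-1}+\frac1p+\frac\Omega\lambda<\frac{p-2}{p-1}+\frac1p+\frac1{p(p-1)}=1 .
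\]
Every $b\in\mathcal B_n$ therefore satisfies $\sum_lb_l\le\omega q$, and so $\rho_j(b)\ge(1-\omega)p^j-1$. Hence
\[
\sum_{j=1}^n\frac{\rho_j(b)}{p^j}\ge n(1-\omega)-\frac1{p-1}.
\]
Thus $\nu_n=p^n$ for large $n$, and $A/f$ is not perfectoid pure.

We prove (2). For $n\ge e$, let $b$ have the entries $p^{n-e}\beta$ at the monomials of $f$, and the entry $2p^{n-e}-1$ at the term $p^c$.
Then $\sum_lb_l=q-1$, and $b$ lies in the set $\mathcal B_n$ attached to $f+p^c$.
By \eqref{eq:beta}, $\rho_j(b)=1$ for $j<e$ and $\rho_j(b)=0$ for $j\ge e$. Therefore
\[
\frac{\nu_n(A/(f+p^c))}{p^n}<\frac1{p-1}+\frac{2c}{p^e}<1 .
\]
Theorem~\ref{main} gives perfectoid purity and the bound on the threshold.

Since $c\ge2$, the elements $f$ and $f+p^c$ have the same splitting-order sequence.
If it did not contain $p$, then $A/f$ would be perfectoid pure by Theorems~\ref{comparison} and~\ref{main}, contrary to (1).

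Finally, $\lambda\equiv1\pmod p$, so Euler's identity shows that $h$ lies in the Jacobian ideal of $f$ in $\var A$.
Hence the singular locus of $\var A/f$ is contained in $V(u_1,\ldots,u_{p-2},v,h)$.
This set has codimension $p-1\ge2$ in the hypersurface, so $\var A/f$ is normal by Serre's criterion.
\end{proof}

\end{document}
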